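\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\cl}{\mathtt{cl}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calI}{\mathcal I}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calT}{\mathcal T}
\newcommand{\hD}{\widehat D}
\newcommand{\hpsi}{{\widehat\psi}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dom}{dom}
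\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An elementary proof of the index formula for $\ZZ_2$-harmonic spinors branching along a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Haydys, Mazzeo and Takahashi on the index of the Dirac operator on two-valued spinors branched along a graph in a $3$-manifold. Along the edges, a quaternionic rotation reduces the boundary condition to one which is handled by reflection across a line. At the vertices, one resolvent comparison replaces the operator by a direct sum of constant coefficient operators on a half-line, and the index is read off from these. No pseudodifferential calculus or relative index theorem is used. The metric is arbitrary, the edges may be curved, and the boundary condition need only be continuous at the vertices.
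\end{abstract}

\section{Introduction}
Consider a closed Riemannian spin three-manifold $(M,g)$ and a smoothly embedded graph $\Si\subset M$. Let $\calI$ be a Euclidean line bundle over $M\setminus\Si$ with monodromy $-1$ around every edge, and let $D$ be the Dirac operator twisted by $\calI$. Solutions of $Du=0$ which vanish along $\Si$ are known as $\ZZ_2$-harmonic spinors. They describe the failure of compactness in several gauge theories \cite{Taubes,HW}, and their deformation theory \cite{Takahashi,Parker} leads to the following boundary problem.

If $u$ and $Du$ are square integrable near an edge, then in cylindrical coordinates $(r,\theta,y)$ the spinor $u$ has, in a weak sense, a leading term
\begin{equation}\label{leading}
r^{-1/2}\big(a(y)e^{-i\theta/2},\ b(y)e^{i\theta/2}\big).
\end{equation}
Given a nowhere vanishing pair $\psi=(c,d)$ of smooth complex functions on the open edges, put
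\[
\calB_0u=(a,b),\qquad \calT_\psi u=\bar d\,a-c\,\bar b .
\]
The boundary condition is $\calT_\psi u=0$. It is only $\RR$-linear, so all dimensions, multiplicities and indices below are taken over $\RR$. The first result concerns the case without vertices.

\begin{maintheorem}[\cite{Takahashi,HMT}]\label{thm1}
Suppose that $\Si$ is a finite union of disjoint embedded circles. Then $D$, with domain $\{u\in L^2\mid Du\in L^2,\ \calT_\psi u=0\}$, is self-adjoint and has compact resolvent. In particular it is Fredholm of index zero.
\end{maintheorem}

Now let $\Si$ have vertex set $\calP=\{q_1,\dots,q_N\}$, and let $\rho$ be a smooth function on $M\setminus\calP$ comparable to $\dist(\cdot,\calP)$. For $\mu\in\RR$, give
\[
\calD_{\psi,\mu}=\{u\in\rho^\mu L^2\mid Du\in\rho^{\mu-1}L^2,\ \calT_\psi u=0\}
\]
its graph norm, and consider
\begin{equation}\label{map}
D:\calD_{\psi,\mu}\longrightarrow\rho^{\mu-1}L^2 .
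\end{equation}
The pair $\psi$ is called {\bf nondegenerate} if $\psi/|\psi|$ has a limit at each end of each edge. These limits define a boundary condition for the Dirac operator $\hD_i$ on the unit sphere of $T_{q_i}M$, punctured at the directions of the edges. We show in Section~\ref{s:sphere} that $\hD_i$ is self-adjoint, with discrete spectrum $\Lambda_i=-\Lambda_i$ and a nullspace of even dimension $2h_i$. Write $M^i_\lambda$ for the multiplicity of $\lambda\in\Lambda_i$.

\begin{maintheorem}[\cite{HMT}]\label{thm2}
Let $\Si$ be an admissible graph (Definition~\ref{d:graph}) and let $\psi$ be nondegenerate. Then \eqref{map} is Fredholm if and only if $\mu-\frac12\notin\Lambda_1\cup\dots\cup\Lambda_N$. For such $\mu$, its index satisfies $\Ind(1-\mu)=-\Ind(\mu)$, and when $\mu>\frac12$,
\[
\Ind(\mu)=-\sum_{i=1}^N\Big(h_i+\sum_{\lambda\in\Lambda_i\cap(0,\,\mu-1/2)}M^i_\lambda\Big).
\]
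\end{maintheorem}

In the introduction of \cite{HMT} the excluded set is printed as $\Lambda_i-1$. This is the set of indicial roots, and the condition used in \cite[\S\S4.6--4.8]{HMT} is that $\mu-\frac32$ avoid it. That is the condition stated above, which we show to be necessary as well as sufficient.

The proof in \cite{HMT} rests on the edge calculus and its boundary problems \cite{Mazzeo,MV}, on an iterated version of that calculus at the vertices, and on an extension of the relative index theorem of \cite{Melrose}. It also gives full asymptotic expansions of solutions, which we neither need nor obtain. When there are no vertices, several approaches without this machinery are known. Takahashi \cite{Takahashi} works with Fourier--Bessel expansions of harmonic spinors. Portmann, Sok and Solovej \cite{PSS} prove self-adjointness and discreteness of the spectrum for magnetic links in $S^3$, with conditions corresponding to $\psi=(1,0)$ and $(0,1)$. Bera and Walpuski \cite{BW} construct a residue map and a regularity theory, in the spirit of \cite{BB}, for smooth branching loci in any dimension. Dai \cite[\S7]{Dai} estimates the nonzero angular modes separately and treats the boundary values following \cite{BB}. We know of no proof of Theorem~\ref{thm2} other than the original one.

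The argument here has two parts. In the first, we separate the angular modes around an edge, as in several of the works just cited. Only one mode sees the boundary condition, and it satisfies a constant coefficient system on a half-plane. This system is quaternion-linear, and multiplication by a unit quaternion built from $\psi$ turns the boundary condition into $b=0$. Schwarz reflection then proves Theorem~\ref{thm1}. Applied to $S^1\times S^2$, that theorem also supplies everything we need about $\hD_i$.

In the second part, we write \eqref{map} as a bounded perturbation of the self-adjoint operator $P=\rho^{1/2}D\rho^{1/2}$. Modulo compact operators, the resolvent of $P$ equals that of a direct sum of ordinary differential operators on a half-line. Each relevant eigenvalue of $\hD_i$ contributes one decaying exponential to the cokernel, which gives the Fredholm criterion and the index at the same time. The ideas behind this step are classical: the half-line model is that of \cite{APS}, and the localization of the problem at the ends is familiar from \cite{LM,Anghel}. Since $\psi/|\psi|$ is merely continuous at the vertices, we also need an $L^2$ bound on $\calB_0u$ involving no derivatives of $\psi$, and this comes from an identity of Rellich type. (For uniformly small perturbations of boundary conditions on smooth boundaries, see \cite{BR}.)

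The only results we quote are interior elliptic regularity, the Lichnerowicz formula, conformal covariance of the Dirac operator, Rellich's compactness theorem, and basic Fourier and functional analysis. Section~2 fixes notation, Section~3 proves Theorem~\ref{thm1}, and Section~4 proves Theorem~\ref{thm2}.

\section{Background}
Throughout, $\langle u,v\rangle=\re\int u\cdot\bar v$, and $\|\cdot\|$ is the $L^2$ norm. The graph norm of an operator $T$ is $\|u\|_T=\|u\|+\|Tu\|$. Derivatives of spinors are distributional derivatives on $M\setminus\Si$, while supports are taken in $M$. We fix a smooth function $\eta:\RR\to[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$, and write $\eta_\eps=\eta(\cdot/\eps)$.

\subsection{Graphs and adapted charts}
\begin{definition}\label{d:graph}
An {\bf admissible graph} consists of a finite set $\calP\subset M$ and finitely many arcs, smooth and regular up to their endpoints, which lie in $\calP$. The interiors of the arcs are embedded, and disjoint from $\calP$ and from each other. At each vertex, the unit tangents pointing into the arcs are distinct and even in number. Loops are allowed, as are components which are embedded circles without vertices.
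\end{definition}

Orient each edge and choose an oriented orthonormal frame of its normal bundle, smooth up to the endpoints. This gives Fermi coordinates $(x_1,x_2,y)$, with $y$ the arclength along the edge, and we set $z=x_1+ix_2=re^{i\theta}$. An {\bf edge chart} is a small solid cylinder in these coordinates around a point of $\Si\setminus\calP$. In an edge chart, $g$ is Euclidean at every point of $\Si$. The same can be arranged at a vertex.

\begin{lemma}\label{l:chart}
Each vertex is the origin of a $C^1$ chart, smooth away from the origin, in which $\Si$ is a union of rays $\ell_j$, and $g$ has bounded first derivatives and is Euclidean at every point of $\Si$. Near $\ell_j\setminus\{0\}$, this chart agrees with the Fermi coordinates up to a rigid motion.
\end{lemma}
\begin{proof}
Start from normal coordinates, and let $\ell_j$ be the tangent rays. Extend the $j$th edge slightly past the vertex. Let $F_j$ be its Fermi parametrization, precomposed with the rigid motion for which $F_j(x)=x+O(|x|^2)$. Choose smooth cutoffs $\kappa_j$ on $\RR^3\setminus\{0\}$, homogeneous of degree zero, equal to $1$ near $\ell_j$, and supported in disjoint narrow cones. Then
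\[
\Phi(x)=x+\sum_j\kappa_j(x)\big(F_j(x)-x\big)
\]
is $C^1$, has bounded second derivatives, and satisfies $d\Phi(0)=I$. It is therefore a diffeomorphism near $0$, and it equals $F_j$ near $\ell_j\setminus\{0\}$.
\end{proof}

We call this a {\bf vertex chart}. Replacing $\rho$ by a comparable function does not affect \eqref{map}, so we take $\rho=|x|$ in small balls around the origins of these charts. In particular $d\rho$ is bounded. If there are no vertices, we take $\rho=1$.

\subsection{The Dirac operator and its flat model}
In a chart of either kind, trivialize the spinor bundle using the orthonormal frame obtained by applying the matrix $g^{-1/2}$ to the coordinate frame, as in \cite{BG}. Also multiply the components by $(\det g)^{1/4}$, so that the $L^2$ product becomes the Euclidean one. With the conventions of \cite{HMT}, the Euclidean Dirac operator is
\[
D_0=\begin{pmatrix}-i\del_y&2i\del_z\\ 2i\del_{\bar z}&i\del_y\end{pmatrix}.
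\]
Let $s=\dist(\cdot,\Si)$, so that $s\le C\rho$. Since $g-I=O(s)$ and $\del g=O(1)$,
\begin{equation}\label{pointwise}
|(D-D_0)u|\le C\big(s|\nabla u|+|u|\big).
\end{equation}

\begin{lemma}\label{l:flat}
For $u\in L^2$ supported in a fixed compact subset of a chart,
\[
\|(D-D_0)u\|\le C\big(\|sDu\|+\|u\|\big),
\]
and the same holds with $D_0$ in place of $D$ on the right.
\end{lemma}
\begin{proof}
Suppose the right side is finite, and let $f=\max(s-\eps,0)$. By interior regularity, $fu$ is an $H^1$ section with compact support in $M\setminus\Si$. The Lichnerowicz formula gives $\|\nabla(fu)\|\le\|D(fu)\|+C\|fu\|$. As $|df|\le1$, letting $\eps\to0$ yields $\|s\nabla u\|\le\|sDu\|+C\|u\|$. Now apply \eqref{pointwise}. The same argument with the Euclidean metric proves the last assertion.
\end{proof}

Thus the graph norms of $D$ and $D_0$ are equivalent on such spinors.

\section{Analysis of $D$ along the edges}
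In this section we define the boundary operator and show that spinors satisfying the boundary condition can be approximated by very simple ones. Self-adjointness then follows from Green's formula.

\subsection{The boundary operator}
In an edge chart, a spinor is a $\CC^2$-valued function which is antiperiodic in $\theta$, so it can be expanded as
\[
u=r^{-1/2}\sum_{k\in\ZZ}\big(\alpha_k(r,y)e^{i(k-\frac12)\theta},\ \beta_k(r,y)e^{i(k+\frac12)\theta}\big).
\]
Then $\|u\|^2=2\pi\sum_k\int(|\alpha_k|^2+|\beta_k|^2)\,dr\,dy$, and $D_0$ acts on the $k$th mode by
\begin{equation}\label{modes}
(\alpha,\beta)\longmapsto i\Big(\big(\del_r+\tfrac kr\big)\beta-\del_y\alpha,\ \big(\del_r-\tfrac kr\big)\alpha+\del_y\beta\Big).
\end{equation}
On the {\bf zero mode} $U=(\alpha_0,\beta_0)$ this is the constant coefficient operator
\[
\calL(\alpha,\beta)=i(\del_r\beta-\del_y\alpha,\ \del_r\alpha+\del_y\beta)
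\]
on the half-plane $\{r>0\}$.

Suppose that $u$ has compact support in the chart and $u,Du\in L^2$. By Lemma~\ref{l:flat}, $U$ and $\calL U$ are square integrable. Hence $U\in H^1(\RR_+;H^{-1}(\RR))$, so $U$ is a continuous function of $r\ge0$ with values in $H^{-1}(\RR)$. We set
\[
\calB_0u=(a,b)=U|_{r=0};
\]
this is the precise meaning of \eqref{leading}. The definition is local, so it applies whenever $u$ and $Du$ lie in $L^2_{\rm loc}(M\setminus\calP)$. The trivializations determine $(a,b)$ only up to a common sign, which is harmless.

From now on we normalize $|c|^2+|d|^2=1$. This does not change the boundary condition. The operator $\calL$ commutes with multiplication by $i$ and with the charge conjugation $J(\alpha,\beta)=(\bar\beta,-\bar\alpha)$, and hence with the quaternions which these generate. Consider the unit quaternion
\[
Q_\psi=\bar c+dJ,\qquad Q_\psi(\alpha,\beta)=(\bar c\alpha+d\bar\beta,\ \bar c\beta-d\bar\alpha).
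\]
For each $y$ it is a real-linear isometry of $\CC^2$, and
\begin{equation}\label{Q}
Q_\psi\calB_0u=\big(\bar ca+d\bar b,\ -\overline{\calT_\psi u}\big),\qquad Q_\psi(c\zeta,d\bar\zeta)=(\zeta,0).
\end{equation}
In particular, $\calT_\psi u=0$ exactly when $\calB_0u$ has the form $(c\zeta,d\bar\zeta)$.

\subsection{Green's formula}
\begin{definition}
A {\bf test spinor} for $\psi$ is a smooth spinor $v$ on $M\setminus\Si$, vanishing near $\calP$, such that in each edge chart $r^{1/2}v$ is smooth in $(r,\theta,y)$ up to $r=0$, with boundary value $(c\zeta e^{-i\theta/2},d\bar\zeta e^{i\theta/2})$ for some function $\zeta(y)$. The space of test spinors is denoted $\calC_\psi$.
\end{definition}

Every smooth $\zeta$ with compact support in an edge chart occurs. Since $z^{-1/2}$ is holomorphic, a test spinor satisfies $Dv=O(r^{-1/2})$, so $Dv\in L^2$. It also satisfies $\calT_\psi v=0$ and $|\calB_0v|=|\zeta|$. The next formula is a form of the boundary pairing in \cite{Takahashi,HMT}.

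\begin{lemma}\label{l:green}
If $u,Du\in L^2_{\rm loc}(M\setminus\calP)$ and $v\in\calC_\psi$, then
\[
\langle Du,v\rangle-\langle u,Dv\rangle=2\pi\im\int_\Si\zeta\,\calT_\psi u\,dy,
\]
where the integral is a distributional pairing.
\end{lemma}
\begin{proof}
We may assume that $v$ is supported in an edge chart. Integrating by parts against $\eta_\eps(r)v$ shows that the left side is the limit of $\langle u,\eta_\eps'(r)\,\cl(dr)v\rangle$ as $\eps\to0$, where $\cl$ is Clifford multiplication. Now
\[
\cl(dr)v=ir^{-1/2}\big(d\bar\zeta e^{-i\theta/2},\ c\zeta e^{i\theta/2}\big)+O(r^{1/2}).
\]
The error, multiplied by $\eta_\eps'$, has $L^2$ norm $O(\eps^{1/2})$. The main term pairs only with the zero mode of $u$, and contributes
\[
2\pi\im\iint\eta_\eps'(r)\,\zeta\,(\bar d\alpha_0-c\bar\beta_0)\,dy\,dr .
\]
This tends to the right side, by the continuity of $U$ at $r=0$.
\end{proof}

Consequently, $\calT_\psi u=0$ if and only if $\langle Du,v\rangle=\langle u,Dv\rangle$ for all $v\in\calC_\psi$. This shows that the boundary condition does not depend on how the frame is extended off $\Si$. It also shows that the condition is preserved by multiplication by smooth real functions, since these can be moved from $u$ to $v$ in the expression $\langle Du,v\rangle-\langle u,Dv\rangle$.

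\subsection{Approximation and compactness}
\begin{proposition}\label{p:local}
Fix a compact set $K\subset M\setminus\calP$, and consider the spinors $u$ supported in $K$ with $u,Du\in L^2$ and $\calT_\psi u=0$. Each of them is a limit of test spinors in the norm $\|\cdot\|_D$, and those with $\|u\|_D\le1$ form a precompact subset of $L^2$.
\end{proposition}
\begin{proof}
Away from $\Si$ this is standard. By a partition of unity, we may therefore assume that $K$ is a closed solid cylinder inside an edge chart. The approximations below enlarge $K$ by an arbitrarily small amount, so Lemma~\ref{l:flat} lets us replace $D$ by $D_0$. The projection onto the zero mode is orthogonal and commutes with $D_0$. We can thus treat the zero mode $U$ and the sum $w$ of the remaining modes separately.

\medskip\noindent{\bf The zero mode.}
Let $V=Q_\psi U$. Since $\psi$ is smooth, $\calL V=Q_\psi\calL U+O(|U|)$ is square integrable. By \eqref{Q}, the second component of $V$ vanishes at $r=0$. Extend the first component evenly, and the second oddly, to $r<0$. The extension is continuous in $r\in\RR$ with values in $H^{-1}(\RR)$, so differentiating it produces no term supported on $r=0$. The two components of $\calL V$ are again even and odd, and hence $\calL V\in L^2(\RR^2)$. By Plancherel's theorem, $V\in H^1(\RR^2)$ and
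\[
\|\nabla V\|=\|\calL V\|\le C\|u\|_{D_0}.
\]
Rellich's theorem gives the compactness. Convolution with a radial mollifier preserves the parities, so $V$ is an $H^1$ limit of smooth pairs whose second components vanish at $r=0$. Restricting these to $r\ge0$ and applying $Q_\psi^{-1}$, we obtain the required test spinors.

\medskip\noindent{\bf The other modes.}
We claim that $w$ is a graph norm limit of smooth spinors compactly supported off the axis. Mollification in $y$ commutes with $D_0$, so in proving this we may assume that $\del_yw\in L^2$. By \eqref{modes}, the functions $f_k=(\del_r-k/r)\alpha_k$ then satisfy $\sum\|f_k\|^2<\infty$. For almost every $y$, integration of $\del_r(r^{-k}\alpha_k)=r^{-k}f_k$ gives
\[
\frac{\alpha_k(r)}r=-\int_1^\infty\tau^{-k}f_k(\tau r)\,d\tau\quad(k>0),\qquad
\frac{\alpha_k(r)}r=\int_0^1\tau^{-k}f_k(\tau r)\,d\tau\quad(k<0).
\]
There is no constant of integration: in the first case $\alpha_k$ vanishes for large $r$, and in the second $r^k$ is not square integrable near $0$. Since $\|f_k(\tau\,\cdot)\|=\tau^{-1/2}\|f_k\|$, Minkowski's inequality yields Hardy's bound
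\[
\|\alpha_k/r\|\le|k-\tfrac12|^{-1}\|f_k\|\le2\|f_k\|.
\]
The same argument, with $-k$ in place of $k$, applies to $\beta_k$. Therefore $w/r\in L^2$, which implies that $\eta_\eps(r)w\to w$ in the graph norm. Mollifying $\eta_\eps(r)w$ proves the claim.

The approximating spinors are test spinors, and they satisfy $\|\nabla\cdot\|=\|D_0\cdot\|$ for the flat connection. Hence $\|\nabla w\|=\|D_0w\|$. Compactness follows from Rellich's theorem on the two half-cylinders $\pm x_2>0$, over which $\calI$ is trivial.
\end{proof}

\subsection{Self-adjointness}
Define
\[
P=\rho^{1/2}D\rho^{1/2}=\rho D+\tfrac12\cl(d\rho),\qquad
\calD=\calD_{\psi,0}=\{u\in L^2\mid Pu\in L^2,\ \calT_\psi u=0\}.
\]
Lemma~\ref{l:green}, applied to $u$ and $\rho v$, becomes
\begin{equation}\label{greenP}
\langle Pu,v\rangle-\langle u,Pv\rangle=2\pi\im\int_\Si\rho\,\zeta\,\calT_\psi u\,dy .
\end{equation}

\begin{proposition}\label{p:sa}
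The operator $(P,\calD)$ is self-adjoint, with core $\calC_\psi$. Multiplication by $\rho$ is compact from $\calD$ to $L^2$.
\end{proposition}
\begin{proof}
The commutator $[P,\eta_\eps(\rho)]=\rho\,\eta_\eps'(\rho)\,\cl(d\rho)$ is uniformly bounded and is supported where $\rho\le2\eps$. Thus $\eta_\eps(\rho)u\to u$ in the graph norm for every $u\in\calD$. By Proposition~\ref{p:local}, $\calC_\psi$ is dense in $\calD$. On the other hand, \eqref{greenP} shows that the adjoint of $(P,\calC_\psi)$ is $(P,\calD)$. So $(P,\calD)$ is both the closure and the adjoint of $(P,\calC_\psi)$, and is self-adjoint. Finally, the maps $u\mapsto\rho\,\eta_\eps(\rho)u$ are compact by Proposition~\ref{p:local}, and they converge in norm to $u\mapsto\rho u$.
\end{proof}

When there are no vertices, $\rho=1$ and $P=D$, so this proves Theorem~\ref{thm1}.

\section{Analysis of $D$ near the vertices}
We now assume that $\psi$ is nondegenerate. In each vertex chart, let $\hpsi$ be the pair which is constant along each ray and equal to the limit of $\psi$ at the vertex. Choose $\rho_0$ so that the closed balls $\{\rho\le\rho_0\}$ around the vertices are disjoint and lie in the vertex charts, and so that $\rho=|x|$ and $|\psi-\hpsi|\le\frac12$ there. Let $B$ be the union of the open balls. Fix a cutoff $\chi=\chi(\rho)$ which has compact support in $B$ and equals $1$ near $\calP$.

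\subsection{The operator on the punctured sphere}\label{s:sphere}
Extend the rays of a vertex chart, and the bundle $\calI$, radially to all of $\RR^3$. Let $\sigma$ be Euclidean Clifford multiplication by $\del_\rho$, so that $\sigma^*=-\sigma$ and $\sigma^2=-1$. In spherical coordinates,
\[
D_0=\sigma\Big(\del_\rho+\frac1\rho-\frac1\rho\hD\Big),
\]
where $\hD=\hD_i$ is the twisted Dirac operator of the punctured sphere, and $\sigma\hD=-\hD\sigma$. Put $t=\log(\rho/\rho_0)$. The map $v\mapsto\rho^{3/2}v$ is an isometry from $L^2(\RR^3)$ onto $L^2(\RR\times S^2)$, and it transforms $P_0=\rho^{1/2}D_0\rho^{1/2}$ into
\begin{equation}\label{cyl}
\rho^2D_0\rho^{-1}=\sigma(\del_t-\hD).
\end{equation}
By conformal covariance, this is the Dirac operator of the round cylinder. The leading coefficients along the rays are only multiplied by the positive function $\rho$. Hence the compactly supported test spinors for $\hpsi$ on the cone correspond to those on the cylinder.

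The domain of $\hD$ consists of all $\phi\in L^2(S^2)$ with $\hD\phi\in L^2$ and $\calT_\hpsi\phi=0$ at each puncture. Here $\phi$ is regarded as a spinor on the cylinder which is independent of $t$.

\begin{proposition}\label{p:sphere}
The operator $\hD$ is self-adjoint, and the $t$-independent test spinors form a core. There is a real orthonormal basis $\{\phi_n,\sigma\phi_n\}$ of $L^2(S^2)$ with
\[
\hD\phi_n=\lambda_n\phi_n,\qquad \hD\sigma\phi_n=-\lambda_n\sigma\phi_n,\qquad 0\le\lambda_n\to\infty .
\]
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm1} to \eqref{cyl} on $(\RR/\ZZ)\times S^2$, branched along the circles through the punctures, with boundary data $\hpsi$. This operator commutes with translations in $t$. Its restriction $S=-\sigma\hD$ to the $t$-independent spinors is therefore self-adjoint, with compact resolvent. Averaging the approximations from Proposition~\ref{p:sa} over $t$ gives the statement about the core.

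Along a ray, $\sigma=\pm\,\mathrm{diag}(-i,i)$. This sends $(c\zeta,d\bar\zeta)$ to a pair of the same form, with $\zeta$ replaced by $\mp i\zeta$. So $\sigma$ preserves the core, and as it anticommutes with $S$, it preserves the domain. It follows that $\hD=\sigma S$ is self-adjoint with compact resolvent. Moreover, $\sigma$ exchanges the eigenspaces for $\lambda$ and $-\lambda$, and is an orthogonal complex structure on the nullspace. Take for the $\phi_n$ orthonormal bases of the positive eigenspaces, together with a unitary basis of the nullspace for this complex structure.
\end{proof}

In the sequence $(\lambda_n)$ for the vertex $q_i$, the value $0$ occurs $h_i$ times and each positive $\lambda\in\Lambda_i$ occurs $M^i_\lambda$ times. From now on we merge the sequences for all the vertices into one.

\subsection{The model operator}
For $\nu\in\RR$, let $L_\nu=\del_t-\nu$ act on real functions on $(-\infty,0)$, with domain $H^1_0$. Its adjoint is $L_\nu^*=-\del_t-\nu$, with domain $H^1$. We have
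\[
\|L_\nu f\|^2=\|f'\|^2+\nu^2\|f\|^2,
\]
and the solution $e^{-\nu t}$ of the adjoint equation is square integrable exactly when $\nu<0$. There are thus three cases:
\begin{itemize}
\item if $\nu>0$, then $L_\nu$ is invertible and $\|L_\nu^{-1}\|\le1/\nu$;
\item if $\nu<0$, then $L_\nu$ is Fredholm of index $-1$;
\item if $\nu=0$, then $L_\nu$ is injective but, as dilations of a bump function show, not bounded below, so it is not Fredholm.
\end{itemize}

Write a spinor in $L^2(B)$ as $v=\rho^{-3/2}\sum_n\big(f_n^+(t)\phi_n+f_n^-(t)\sigma\phi_n\big)$, with real coefficients. By \eqref{cyl}, for $\delta\in\RR$ the operator $P_0+\delta\sigma$ acts on $(f_n^+,f_n^-)\in H^1_0\oplus H^1$ by
\begin{equation}\label{block}
\begin{pmatrix}0&L^*_{\lambda_n+\delta}\\ L_{\lambda_n-\delta}&0\end{pmatrix}.
\end{equation}
When $\delta=0$ these blocks are self-adjoint. Their Hilbert direct sum is a self-adjoint realization of $P_0$ on $L^2(B)$, which we call the {\bf model operator} $A$.

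\begin{proposition}\label{p:model}
The model operator has the following properties.
\begin{itemize}
\item[(a)] The map $A+\delta\sigma:\dom A\to L^2(B)$ is Fredholm if and only if $|\delta|\ne\lambda_n$ for all $n$. Its index is then $-\sgn(\delta)\,\#\{n\mid\lambda_n<|\delta|\}$.
\item[(b)] Multiplication by $\rho$ is compact from $\dom A$ to $L^2(B)$.
\item[(c)] If $v\in\dom A$, then $\chi v$ is a limit, in the norm $\|\cdot\|_{P_0}$, of test spinors for $\hpsi$ supported in $\supp\chi$.
\end{itemize}
\end{proposition}
\begin{proof}
If $\lambda_n>|\delta|$, the block \eqref{block} has an inverse of norm at most $(\lambda_n-|\delta|)^{-1}$. If $\lambda_n<|\delta|$, it has index $-\sgn\delta$. If $\lambda_n=|\delta|$, it is not Fredholm. Since $\lambda_n\to\infty$, this proves (a).

On each block, multiplication by $\rho=\rho_0e^t$ is compact from $H^1(-\infty,0)$ to $L^2$, by Rellich's theorem and the decay of $e^t$. Also $\lambda_n\|v\|\le\|Av\|$ on the $n$th block. Together these give (b).

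Finite sums with smooth coefficients vanishing for $t\ll0$ form a core for $A$. For such a sum, $\chi v$ has coefficients in $C_c^\infty(-\infty,0)$, and we obtain (c) by approximating each $\phi_n$ and $\sigma\phi_n$ as in Proposition~\ref{p:sphere}.
\end{proof}

\subsection{An estimate for the leading coefficients}
To compare $P$ with $A$, we must control the difference between their boundary conditions. If $\calT_\psi u=0$, then $\calT_\hpsi u=\calT_{\hpsi-\psi}u$, so that
\begin{equation}\label{mismatch}
|\calT_\hpsi u|\le|\psi-\hpsi|\,|\calB_0u|\qquad\text{for }u\in\calC_\psi .
\end{equation}

\begin{lemma}\label{l:trace}
If $u$ is a test spinor for $\psi$ or for $\hpsi$, supported in $\supp\chi$, then
\[
\int_\Si\rho\,|\calB_0u|^2\,dy\le C\|u\|\,\|u\|_{P_0}.
\]
\end{lemma}
\begin{proof}
The conical cutoffs $\kappa_j$ from Lemma~\ref{l:chart} have bounded commutators with $P_0$. We may therefore assume that $u$ is supported in a narrow cone around one ray, and expand it in angular modes around that ray. Let $U$ be the zero mode of $\rho^{1/2}u$, and write $Q_\hpsi U=(\alpha,\beta)$. At $r=0$ we have $|\alpha|^2+|\beta|^2=\rho|\calB_0u|^2$, while \eqref{Q} and \eqref{mismatch} give $|\beta|^2\le\frac14\rho|\calB_0u|^2$.

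Now integrate the identity
\[
\del_r\big(|\alpha|^2-|\beta|^2\big)+2\del_y\re(\alpha\bar\beta)
=2\re\big(\bar\alpha(\del_r\alpha+\del_y\beta)-\bar\beta(\del_r\beta-\del_y\alpha)\big)
\]
over the half-plane. Since $Q_\hpsi$ is a constant isometry commuting with $\calL$, we find
\[
\frac12\int\rho|\calB_0u|^2\,dy\le\int_{r=0}\big(|\alpha|^2-|\beta|^2\big)\,dy
\le2\iint|U|\,|\calL U|\,dr\,dy\le2\|\rho^{-1/2}U\|\,\|\rho^{1/2}\calL U\|.
\]
Because $\rho$ is independent of $\theta$, the pairs $\rho^{-1/2}U$ and $\rho^{1/2}\calL U$ are the zero modes of $u$ and $P_0u$. The lemma follows.
\end{proof}

\subsection{Comparison of resolvents}
Complexify the real Hilbert space $L^2(M\setminus\Si)$, and denote the new imaginary unit by $\iota$, to distinguish it from the complex structure of the spinor bundle. The complex index of a complexified operator equals the real index of the original one. Set
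\[
R=(P+\iota)^{-1},\qquad R_0=(A+\iota)^{-1}\oplus0\quad\text{on }L^2(B)\oplus L^2(M\setminus B).
\]
By Propositions~\ref{p:sa} and~\ref{p:model}, the operators $\rho R^*$ and $\rho R_0$ are compact.

\begin{proposition}\label{p:compare}
The difference $R-R_0$ is compact.
\end{proposition}
\begin{proof}
First let $u$ and $v$ be test spinors for $\psi$ and $\hpsi$ respectively, both supported in $\supp\chi$. Formula \eqref{greenP}, for the Euclidean metric and the pair $\hpsi$, gives
\begin{equation}\label{defect}
\langle Pu,v\rangle-\langle u,P_0v\rangle
=\langle\rho^{-1}(P-P_0)u,\rho v\rangle+2\pi\im\int_\Si\rho\,\zeta\,\calT_\hpsi u\,dy,
\end{equation}
where $|\zeta|=|\calB_0v|$. In $B$ we have
\begin{equation}\label{clrho}
\cl(d\rho)-\sigma=O(\rho),
\end{equation}
so $\rho^{-1}(P-P_0)$ differs from $D-D_0$ by a bounded endomorphism. Since $s\le C\rho$, Lemma~\ref{l:flat} shows that $\|\rho^{-1}(P-P_0)u\|\le C\|u\|_P$. The first term on the right of \eqref{defect} is thus bounded by $C\|u\|_P\|\rho v\|$. We also obtain $\|u\|_{P_0}\le C\|u\|_P$.

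For each $\eps>0$, nondegeneracy provides a constant $C_\eps$ with $|\psi-\hpsi|\le\eps+C_\eps\rho$. Insert this in \eqref{mismatch}, and apply the Cauchy--Schwarz inequality and Lemma~\ref{l:trace} to $u$, $v$ and $\rho v$. As $\|\rho v\|_{P_0}\le C\|v\|_{P_0}$, the last term of \eqref{defect} is bounded by
\[
C\|u\|_P\big(\eps\|v\|_{P_0}+C_\eps\|\rho v\|^{1/2}\|v\|_{P_0}^{1/2}\big).
\]
Using Young's inequality and renaming constants, we conclude that for every $\eps>0$,
\[
|\langle Pu,v\rangle-\langle u,P_0v\rangle|\le\|u\|_P\big(\eps\|v\|_{P_0}+C_\eps\|\rho v\|\big).
\]

By Propositions~\ref{p:sa} and~\ref{p:model}(c), this inequality extends to the pair $\chi u,\chi v$ for any $u\in\calD$ and $v\in\dom A$. Commuting $\chi$ past $P$ and $P_0$ costs at most $C\|u\|\,\|\rho v\|$. Hence, with new constants,
\begin{equation}\label{key}
|\langle Pu,\chi^2v\rangle-\langle u,\chi^2Av\rangle|\le\|u\|_P\big(\eps\|v\|_A+C_\eps\|\rho v\|\big),
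\end{equation}
and an estimate of this form persists after complexification.

Take $u=R^*f_1$ and $v=R_0f_2$, so that $(P-\iota)u=f_1$ and $\chi^2(A+\iota)v=\chi^2f_2$. The left side of \eqref{key} is then $|\langle f_1,Ef_2\rangle|$, where $E=\chi^2R_0-R\chi^2$. Therefore
\[
\|Ef\|\le C\big(\eps\|f\|+C_\eps\|\rho R_0f\|\big)\qquad\text{for every }\eps>0 .
\]
Since $\rho R_0$ is compact, $E$ maps weakly null sequences to norm null sequences, so $E$ is compact. Finally,
\[
R_0-R=E+(1-\chi^2)R_0-\big((1-\chi^2)R^*\big)^*,
\]
and the last two terms are compact because $|1-\chi^2|\le C\rho$.
\end{proof}

\subsection{Computation of the index}
\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\delta=\mu-\frac12$. Then $\calD_{\psi,\mu}=\rho^\mu\calD$ and
\[
\rho^{1-\mu}D\rho^\mu=P+\delta\,\cl(d\rho).
\]
Since $R$ is an isomorphism from $L^2$ onto $\calD$, both complexified, the complexification of \eqref{map} is equivalent to the bounded operator
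\[
\big(P+\delta\,\cl(d\rho)\big)R=I+\big(\delta\,\cl(d\rho)-\iota\big)R .
\]
By Proposition~\ref{p:compare}, \eqref{clrho} and the compactness of $\rho R_0$, this differs by a compact operator from
\[
I+(\delta\sigma-\iota)R_0=\big((A+\delta\sigma)(A+\iota)^{-1}\big)\oplus I .
\]
So \eqref{map} is Fredholm exactly when $A+\delta\sigma$ is, and the indices agree. By Proposition~\ref{p:model}(a), this happens exactly when $\delta\notin\bigcup_i\Lambda_i$, and then
\[
\Ind(\mu)=-\sgn(\delta)\,\#\{n\mid\lambda_n<|\delta|\}.
\]
This is odd in $\delta$. When $\delta>0$, the vertex $q_i$ contributes $h_i+\sum_{\lambda\in\Lambda_i\cap(0,\delta)}M^i_\lambda$ to the count.
\end{proof}

\begin{remark}
The vertices may be given different weights $\mu_i$. The proof is the same, with $\delta=\mu_i-\frac12$ in the blocks belonging to $q_i$.
\end{remark}

\begin{remark}
For exactly conical data, the domain is described in \cite[\S4.6]{HMT} by requiring $\rho\del_\rho u$ and $\hD u$ to lie in $\rho^\mu L^2$ separately. Near the vertex this holds automatically for elements of $\calD_{\psi,\mu}$. Indeed, the symmetry of $\hD$ gives $\|(\del_t-\hD)V\|^2=\|\del_tV\|^2+\|\hD V\|^2$ for compactly supported test spinors on the cylinder, and test spinors are dense by Proposition~\ref{p:sa}.
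\end{remark}

\end{document}
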